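\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Peak Projections for Non-commutative $H^\infty$]{On peak projections for non-commutative $H^\infty$ without conjugate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof of Ueda's non-commutative Amar--Lederer theorem is given. The Hilbert transform is replaced by the Riesz representation theorem for a weighted inner product on $H^2$, and only bounded operators are used. The same proof yields the $\sigma$-finite version due to Blecher and Labuschagne, without Haagerup's $L^p$-spaces or reduction theorem.
\end{abstract}
\maketitle

\section{Introduction}

Regard $H^\infty(\mathbb{D})$ as an algebra of continuous functions on the spectrum of $L^\infty(\mathbb{T})$. A theorem of Amar and Lederer \cite{AL} says that every closed null set in this spectrum lies in a null peak set for $H^\infty(\mathbb{D})$. The classical way to make a peak function goes back to Fatou. One takes an integrable $g\ge0$ that blows up on the given set, adds $\sqrt{-1}$ times its conjugate function to get an analytic $f$, and forms $1-(1+f)^{-1}$.

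Ueda \cite[Theorem 2.1]{U} carried this construction over to Arveson's finite subdiagonal algebras \cite{Ar}. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A $\sigma$-weakly closed unital subalgebra $A\subset M$ is called a non-commutative $H^\infty$-algebra, written $A=H^\infty(M,\tau)$, when
\begin{itemize}
\item the $\tau$-preserving conditional expectation $E$ onto $D:=A\cap A^*$ satisfies $E(yz)=E(y)E(z)$ for $y,z\in A$;
\item $A+A^*$ is $\sigma$-weakly dense in $M$.
\end{itemize}
His theorem says that every singular functional on $M$ is carried by a singular peak projection for $A$. From it he deduced the uniqueness of the predual of $A$ and theorems of F.~and M.~Riesz and Gleason--Whitney type. Blecher and Labuschagne \cite{BL} extended the theorem to $\sigma$-finite von Neumann algebras, and Blecher and Clou\^atre \cite{BC} refined it further.

The proofs in \cite{U} and \cite{BL} both use the Hilbert transform of an unbounded operator, and their main work is to make sense of $(1+f)^{-1}$ and to place it in $A$. The first uses the non-commutative M.~Riesz theorem, a lemma of Randrianantoanina on resolvents, and estimates on a common core of several affiliated operators. It finishes with a lemma of Hay and the Foguel decomposition. The second uses Haagerup's $L^p$-spaces, Ji's Hilbert transform, and a density theorem for $A+A^*$ obtained from the tracial case by Haagerup's reduction.

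The purpose of this note is to give a proof that needs none of these tools. The point is that the real part of $f$ need not be prescribed: a lower bound is enough. For $0\le x\le1$ we find a \emph{bounded} $f\in A$ with $\re f\ge x$ and $\Vert f\Vert_2\le4\Vert x\Vert_2$ by solving one linear equation in $H^2$. Inverses then lie in $A$ by the Neumann series. The whole proof is in \S2. Besides textbook facts on von Neumann algebras it uses only
\begin{equation}\label{max}
M\cap H^2=A,
\end{equation}
where $H^2$ is the closure of $A$ in $L^2(M,\tau)$. This basic identity is due to Arveson \cite{Ar} and Exel \cite{Ex}, and is also used in \cite{U}. Sections 3 and 4 are applications of the method and can be skipped. In \S3 we obtain the $\sigma$-finite theorem. In \S4 we reprove \eqref{max}, so that Ueda's theorem is derived here from the definition alone.

Several ideas are borrowed. The scheme of summing and inverting is that of \cite{AL,U,BL}. Functions with large real part and small mean are a standard device in uniform algebras, as in Forelli's lemma; see \cite{Ga,BK}. Solving an extremal problem in a weighted $H^2$-space is the method of Helson and Lowdenslager \cite{HL}, which also underlies Arveson's factorization theorem \cite{Ar}. The convergence of powers in Step 4 below is known, cf.~\cite[Lemma 3.7]{Hay}, and we include its short proof. What this note contributes is the use of Lemma \ref{L} in place of the conjugate function, together with the direct estimates that this permits.

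As in \cite{U}, $M^\star$ and $M_\star$ denote the dual and the predual, and $z_s\in M^{\star\star}$ is the central projection with $M_\star=(1-z_s)\cdot M^\star$. A functional $\varphi$ is singular if $\varphi=z_s\cdot\varphi$. We write $\re y:=(y+y^*)/2$, $A_0:=A\cap\operatorname{Ker}E$, $(y|z):=\tau(z^*y)$ and $\Vert y\Vert_2:=\tau(y^*y)^{1/2}$. Recall that if $\xi\in L^2(M,\tau)$ satisfies $\Vert\xi y\Vert_2\le\Vert y\Vert_2$ for all $y\in M$, then $\xi$ is a contraction in $M$, because $M$ is the commutant of its right action. For general background see \cite{T}.

\section{Amar--Lederer Type Result by a Weighted Inner Product}

Throughout this section $A=H^\infty(M,\tau)$.

\begin{theorem}[Ueda]\label{T}
Let $\varphi\in M^\star$ be non-zero and singular, with absolute value $|\varphi|$. Then there exist a contraction $a\in A$ and a projection $p\in M^{\star\star}$ with the following properties:
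\begin{itemize}
\item[(2.1.1)] $a^n\to p$ in $\sigma(M^{\star\star},M^\star)$;
\item[(2.1.2)] $\langle|\varphi|,p\rangle=|\varphi|(1)$;
\item[(2.1.3)] $a^n\to0$ in $\sigma(M,M_\star)$. Equivalently, $p$ annihilates $M_\star$, that is, $p\le z_s$.
\end{itemize}
\end{theorem}

The following lemma is our substitute for the conjugate function.

\begin{lemma}\label{L}
For every $x\in M$ with $0\le x\le1$ there is $f\in A$ such that $\re f\ge x$ and $\Vert f\Vert_2\le4\Vert x\Vert_2$.
\end{lemma}

\begin{proof}
Put $w:=1+x$. Since $1\le w\le2$, the form $(w\,\cdot\,|\,\cdot\,)$ is an equivalent inner product on $H^2$. Hence there is $\xi\in H^2$ with
\[
(w\eta|\xi)=(\eta|1)\qquad(\eta\in H^2).
\]
For $\eta=1-\xi$ this gives $\Vert\eta\Vert_2^2\le(w\eta|\eta)=(w\eta|1)-(\eta|1)=(\eta|x)$, so that $\Vert1-\xi\Vert_2\le\Vert x\Vert_2$.

We show that $\xi$ is bounded. The normal positive functional $\omega(y):=(w\xi y|\xi)$ on $M$ satisfies
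\begin{equation}\label{om}
\omega(y)=(\xi y|1)\quad(y\in A),\qquad\Vert\xi y\Vert_2^2\le\omega(yy^*)\quad(y\in M).
\end{equation}
It vanishes on $A_0$, since $\tau(AA_0)=0$ and $\xi\in H^2$. Thus $\omega=\omega\circ E$ on $A$, hence on $A+A^*$, hence on $M$. For $d\in D$, \eqref{om} gives
\[
\omega(dd^*)=(\xi d|d)\le\omega(dd^*)^{1/2}\,\tau(dd^*)^{1/2}.
\]
So $\omega\le\tau$ on $D$, and therefore $\omega=\omega\circ E\le\tau\circ E=\tau$ on $M$.

This means that $\Vert w^{1/2}\xi y\Vert_2\le\Vert y\Vert_2$ for all $y\in M$, so $w^{1/2}\xi$ is a contraction in $M$. Hence $\xi\in M\cap H^2=A$ and $\xi\xi^*\le(1+x)^{-1}\le1-x/2$. Since $(1-\xi)(1-\xi)^*\ge0$, we get $2\re\xi\le1+\xi\xi^*\le2-x/2$. Take $f:=4(1-\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
The state $\rho:=|\varphi|/\Vert\varphi\Vert$ is singular, because $z_s$ is central. Thus $\langle\rho,z_s\rangle=1$, while $\langle\tau,z_s\rangle=0$. Approximating $z_s$ by Kaplansky's density theorem, we choose $x_n\in M$ ($n\ge1$) with
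\[
0\le x_n\le1,\qquad\tau(x_n)\le4^{-n},\qquad\rho(x_n)\to1.
\]

\emph{Step 1: construction of $c=1-a$.} Let $f_n$ be given by Lemma \ref{L} for $x_n$, and put $F_N:=1+f_1+\dots+f_N\in A$. As $\Vert x_n\Vert_2\le2^{-n}$, we have
\[
\re F_N\ge1+x_1+\dots+x_N,\qquad\Vert F_N\Vert_2\le5.
\]
For small $t>0$ we have $\Vert1-tF_N\Vert^2\le1-2t+t^2\Vert F_N\Vert^2<1$, so $F_N$ has an inverse $c_N$ in $A$. The identities $\re c_N=c_N^*(\re F_N)c_N=c_N(\re F_N)c_N^*$ give
\begin{equation}\label{cN}
c_N^*(1+x_1+\dots+x_m)c_N\le\re c_N\quad(m\le N),\qquad c_Nc_N^*\le\re c_N.
\end{equation}
In particular $\Vert c_N\Vert\le1$, so a subnet of $(c_N)$ converges $\sigma$-weakly to a contraction $c\in A$. Test the first inequality on vectors and use the weak lower semicontinuity of the Hilbert space norm. This yields
\begin{equation}\label{c}
c^*(1+x_1+\dots+x_m)c\le\re c\qquad\text{for all }m.
\end{equation}

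\emph{Step 2: $\rho(c)=0$.} By \eqref{c}, $\sum_n\rho(c^*x_nc)\le1$. Hence, by the Cauchy--Schwarz inequality,
\[
|\rho(c)|\le|\rho(x_nc)|+|\rho((1-x_n)c)|\le\rho(c^*x_nc)^{1/2}+\rho(1-x_n)^{1/2}\longrightarrow0.
\]

\emph{Step 3: $c$ has dense range in $L^2(M,\tau)$.} Let $e\in M$ be the projection onto the orthogonal complement of the range, so that $ec=0$. By the Cauchy--Schwarz inequality and \eqref{cN},
\[
\tau(e)^2=|\tau(ec_NF_N)|^2\le25\,\tau(ec_Nc_N^*e)\le25\re\tau(ec_Ne).
\]
Along the subnet the right-hand side tends to $25\re\tau(ece)=0$. Thus $e=0$.

\emph{Step 4: the powers of $a:=1-c$.} By \eqref{c}, $c^*c\le\re c$, that is, $a^*a+c^*c\le1$. In particular $a$ is a contraction. Consider any unital $*$-representation of $M$ and any vector $\zeta$. Then $\Vert ca^n\zeta\Vert^2\le\Vert a^n\zeta\Vert^2-\Vert a^{n+1}\zeta\Vert^2\to0$. Since $a$ and $c$ commute, $a^n\to0$ strongly on the closure of the range of $c$. If $\zeta$ is orthogonal to that range, then $\Vert c\zeta\Vert^2\le\re(c\zeta|\zeta)=0$, so $a\zeta=\zeta$. Therefore $a^n$ converges strongly to the projection onto the orthogonal complement of the range of $c$.

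In the universal representation this gives $p$ and (2.1.1). In $L^2(M,\tau)$ it gives (2.1.3), by Step 3. Finally, $\rho(c^*c)\le\re\rho(c)=0$, so $\rho$ vanishes on $Mc$, which contains $1-a^n$. Hence $\rho(a^n)=1$ for all $n$, and (2.1.2) follows.
\end{proof}

The element $a$ depends only on the sequence $(x_n)$, so it serves for all states with $\rho(x_n)\to1$ at once. This gives the case of closed projections in the refinement of Blecher and Clou\^atre \cite{BC}, which contains the original theorem of Amar and Lederer.

\begin{corollary}\label{C}
Let $q\le z_s$ be a closed projection in $M^{\star\star}$. Then there is a contraction $a\in A$ whose powers converge in $\sigma(M^{\star\star},M^\star)$ to a projection $p$ with $q\le p\le z_s$.
\end{corollary}

\begin{proof}
By definition $q$ is the limit of a decreasing net of positive contractions in $M$. Since $\langle\tau,q\rangle=0$, the net contains elements $x_n\ge q$ with $\tau(x_n)\le4^{-n}$. Run Steps 1--4 with these. Every state $\rho$ with $\langle\rho,q\rangle=1$ has $\rho(x_n)=1$ for all $n$, hence $\langle\rho,p\rangle=1$. Thus $q\le p$.
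\end{proof}

\section{First Application: $\sigma$-Finite von Neumann Algebras}

In this section $M$ need not have a trace. Let $A\subset M$ be a $\sigma$-weakly closed unital subalgebra with $A+A^*$ $\sigma$-weakly dense. Let $E:M\to D=A\cap A^*$ be a faithful normal conditional expectation that is multiplicative on $A$, and let $\nu=\nu\circ E$ be a faithful normal state. Assume that $A$ is maximal subdiagonal. By \cite[Theorem 2.2.1]{Ar} this means that
\begin{equation}\label{max2}
A=\{h\in M:E(AhA_0)=E(A_0hA)=\{0\}\}.
\end{equation}
We use the theorem of Ji, Ohwada and Saito \cite[Theorem 2.4]{JOS} that such an $A$ is invariant under the modular group $\sigma^\nu$; see also \cite[\S1]{BL}. Then $A_0$ is invariant too, since $E$ commutes with $\sigma^\nu$.

\begin{theorem}[Blecher--Labuschagne]
Theorem \ref{T} holds in this setting, and so does Corollary \ref{C}.
\end{theorem}

\begin{proof}
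Outside Lemma \ref{L}, the proofs in \S2 use only that $\tau$ is a faithful normal state. So it suffices to prove the lemma with $\Vert y\Vert_2:=\Vert y\Omega\Vert$, where $\Omega$ is the cyclic vector in the GNS representation of $\nu$.

Let $J$ and $\Delta$ be the modular conjugation and operator. Let $M$ act on the right by $\zeta\cdot y:=Jy^*J\zeta$, so that $\Omega\cdot y=\Delta^{1/2}y\Omega$ and $\Vert\Omega\cdot y\Vert^2=\nu(yy^*)$. Let $H^2$ and $H_0^2$ be the closures of $A\Omega$ and $A_0\Omega$. They are also the closures of $\Omega\cdot A$ and $\Omega\cdot A_0$. Indeed, for $y\in M$ and any vector $\zeta$, the function $s\mapsto(\Delta^sy\Omega|\zeta)$ is continuous on the strip $0\le\re s\le1/2$ and holomorphic inside. Its values on the two edges are $(\sigma_t^\nu(y)\Omega|\zeta)$ and $(\Omega\cdot\sigma_t^\nu(y)|\zeta)$, $t\in\mathbb{R}$, and it vanishes on one edge only if it vanishes on both. So $B\Omega$ and $\Omega\cdot B$ have the same orthogonal complement for $B=A,A_0$. As the left and right actions commute, it follows that
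\[
H^2\cdot A\subset H^2,\qquad H^2\cdot A_0\subset H_0^2\perp\Omega.
\]

The first two paragraphs of the proof of Lemma \ref{L} now apply with $\Omega$ in place of the vector $1$. They give $\xi\in H^2$ with $\Vert\Omega-\xi\Vert\le\Vert x\Omega\Vert$ and $\Vert w^{1/2}\xi\cdot y\Vert\le\Vert\Omega\cdot y\Vert$ for all $y\in M$. Thus $\Omega\cdot y\mapsto\xi\cdot y$ extends to an operator $h\in(JMJ)'=M$ with $h\Omega=\xi$ and $\Vert w^{1/2}h\Vert\le1$. By the inclusions above, $h$ leaves $H^2$ and $H_0^2$ invariant. Hence $\nu(yhz)=0$ whenever $y,z\in A$ and one of them lies in $A_0$. Replacing $y$ by $dy$ with $d\in D$ gives $E(yhz)=0$, so $h\in A$ by \eqref{max2}. As before, $f:=4(1-h)$ has the required properties.
\end{proof}

\section{Second Application: The Identity $M\cap H^2=A$}

We return to the tracial setting. The computation in Lemma \ref{L} also proves the one fact about $A$ that we quoted in \S2.

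\begin{proposition}[Arveson, Exel]
Every $A=H^\infty(M,\tau)$ satisfies \eqref{max}.
\end{proposition}

\begin{proof}
Let $b\in M\cap H^2$, and let $\psi\in M_\star$ annihilate $A$. Since $A$ is $\sigma$-weakly closed, it suffices to show that $\psi(b)=0$. Write $\psi(y)=(ky|l)$ with $k,l\in L^2:=L^2(M,\tau)$. Let $G$ be the closure of $\{(y,ky):y\in A\}$ in $L^2\oplus L^2$. It is invariant under right multiplication by $A$. Every $(u,v)\in G$ satisfies $u\in H^2$, $(v|l)=0$, and $v=ku$ in $L^1(M,\tau)$.

For $t>0$ the Riesz representation theorem gives $(\xi_t,\zeta_t)\in G$ with
\[
(u|\xi_t)+t(v|\zeta_t)=(u|1)\qquad((u,v)\in G).
\]
The normal positive functional $\omega(y):=(\xi_ty|\xi_t)+t(\zeta_ty|\zeta_t)$ satisfies \eqref{om} with $\xi=\xi_t$. The lines following \eqref{om}, which do not use \eqref{max}, show that $\omega\le\tau$. Hence $\xi_t,\zeta_t\in M$. Approximating $b$ in $L^2$ by elements of $A$, we get $(\xi_tb,\zeta_tb)\in G$, and so $(\zeta_tb|l)=0$.

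Now take $(u,v)=(1-\xi_t,k-\zeta_t)$. Then $\Vert u\Vert_2^2+t\Vert v\Vert_2^2=t(v|k)$, whence $\Vert v\Vert_2\le\Vert k\Vert_2$ and $\Vert u\Vert_2^2\le t\Vert k\Vert_2^2$. So along some sequence $t\to0$ the pair $(\xi_t,\zeta_t)$ converges weakly to an element $(1,\zeta)\in G$, and necessarily $\zeta=k$. Therefore $\psi(b)=(kb|l)=\lim(\zeta_tb|l)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} E.~Amar and A.~Lederer, Points expos\'es de la boule unit\'e de $H^\infty(D)$, C.~R.~Acad.~Sci.~Paris S\'er.~A {\bf 272} (1971), 1449--1452.

\bibitem{Ar} W.~B.~Arveson, Analyticity in operator algebras, Amer.~J.~Math.~{\bf 89} (1967), 578--642.

\bibitem{BK} K.~Barbey and H.~K\"onig, \emph{Abstract Analytic Function Theory and Hardy Algebras}, Lecture Notes in Math.~{\bf 593}, Springer, 1977.

\bibitem{BC} D.~P.~Blecher and R.~Clou\^atre, Null projections and noncommutative function theory in operator algebras, arXiv:2404.04788.

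\bibitem{BL} D.~P.~Blecher and L.~E.~Labuschagne, Ueda's peak set theorem for general von Neumann algebras, Trans.~Amer.~Math.~Soc.~{\bf 370} (2018), 8215--8236; arXiv:1605.08932.

\bibitem{Ex} R.~Exel, Maximal subdiagonal algebras, Amer.~J.~Math.~{\bf 110} (1988), 775--782.

\bibitem{Ga} T.~W.~Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{Hay} D.~M.~Hay, Closed projections and peak interpolation for operator algebras, Integral Equations Operator Theory {\bf 57} (2007), 491--512.

\bibitem{HL} H.~Helson and D.~Lowdenslager, Prediction theory and Fourier series in several variables, Acta Math.~{\bf 99} (1958), 165--202.

\bibitem{JOS} G.~Ji, T.~Ohwada and K.-S.~Saito, Certain structure of subdiagonal algebras, J.~Operator Theory {\bf 39} (1998), 309--317.

\bibitem{T} M.~Takesaki, \emph{Theory of Operator Algebras} I, II, Springer, 1979, 2003.

\bibitem{U} Y.~Ueda, On peak phenomena for non-commutative $H^\infty$, Math.~Ann.~{\bf 343} (2009), 421--429; arXiv:0802.3449.

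\end{thebibliography}

\end{document}
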